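# A short proof of the Enriquez–Rubtsov theorem on quasi-Hopf algebras attached to complex curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Enriquez and Rubtsov quantized Drinfeld's Manin pair attached to $\mathfrak{sl}_2$ and a curve with a meromorphic differential. They twisted a quantum current algebra so that its regular subalgebra becomes a sub-quasi-Hopf algebra. We give a short proof of their theorem, with the same twist, associator, antipode and $R$-matrix. The twist is factored by one recursion, and the hexagon axiom puts the associator in the subalgebra.

## 1. Introduction

Drinfeld [D] attached a Manin pair to a curve with a meromorphic differential and asked for its quantization. Enriquez and Rubtsov solved the problem for $\mathfrak{sl}_2$ in two steps. In [ER1] they constructed a Hopf algebra $H=U_\hbar\mathfrak g$ as a Drinfeld double. In [ER2] they proved that a twist of $H$ contains the algebra $B=U_\hbar\mathfrak g_R$ of regular currents as a sub-quasi-Hopf algebra. That proof has five parts:

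1. a PBW theorem, proved with shuffle algebras;
2. a second coproduct $\bar\Delta$, with its own pairing and $R$-matrix;
3. a computation showing that a canonical element $F$ is a cocycle conjugating $\Delta$ to $\bar\Delta$;
4. a factorization $F=F_2F_1$, using two annihilator theorems and two antipodes;
5. an analysis of the associator.

Enriquez [E] extended the theorem to semisimple Lie algebras by the same strategy. Another argument applies when the Borel subalgebra is a product of two complementary coideal subalgebras [DKP, EKP], but it produces Hopf algebras and does not cover general curves. The general quantization theorems of [EH, SS] use associators and do not concern the explicit objects $H$ and $F$.

**What is new.** The theorem is due to Enriquez and Rubtsov; the proof is new. It starts where [ER2] starts, from the double of [ER1], and uses no result proved in [ER2].

- PBW is read off from the pairing modulo $\hbar$, without shuffle algebras.
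- Parts 2 and 3 are not needed.
- The factors $F_1,F_2$ are constructed directly, by one recursion that uses no antipode. The existence of $F$ is a by-product.
- The middle leg of the associator is handled by the hexagon axiom.

Writing the twisted coproduct and associator in two ways is an idea of [ER2]. We use it in the form given in [EKP, §2.1]. Obtaining an antipode by deformation is an idea of [D].

## 2. Setting and statement

### 2.1. Series

Let $C$ be a smooth connected compact complex curve, $\omega\neq0$ a meromorphic differential, and $\Sigma$ a nonempty finite set containing its zeros and poles. Put
$$k=\bigoplus_{s\in\Sigma}\mathbb C((z_s)),\quad k_M=\bigoplus_{s\in\Sigma} z_s^M\mathbb C[[z_s]],\quad \oint\xi=\sum_{s\in\Sigma}\operatorname{res}_s\xi\omega,\quad \partial\xi=d\xi/\omega .$$
The ring $R\subset k$ of functions regular outside $\Sigma$ is $\partial$-stable and Lagrangian for $\oint\xi\eta$ [D]. Fix a Lagrangian complement $\Lambda$ commensurable with $k_0$. Choose dual bases $r_i$ of $R$ and $\lambda_i$ of $\Lambda$ such that, for large $M$, a tail of the $\lambda_i$ spans $k_M$ topologically. Put
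$$G(z,w)=\sum r_i(z)\lambda_i(w),\qquad \delta(z,w)=G(z,w)+G(w,z).$$

Let $\mathfrak g=(\mathfrak{sl}_2\otimes k)\oplus\mathbb CK\oplus\mathbb CD$ be the usual double extension, with $K$ central and $D$ acting by $\partial$. Write $x[\xi]=x\otimes\xi$, and put
$$\mathfrak g_R=(\mathfrak{sl}_2\otimes R)\oplus\mathbb CD,\qquad \mathfrak g_M=\mathfrak{sl}_2\otimes k_M .$$
The *regular letters* are $D,h[r_i],e[r_i],f[r_i]$. The remaining *letters* are $K,h[\lambda_i],e[\lambda_i],f[\lambda_i]$.

**Convention.** Finiteness, boundedness, continuity, and vanishing for large index are always meant modulo each power of $\hbar$ separately.

A *series* is a formal $\mathbb C[[\hbar]]$-linear combination of words in the letters. A set of series is *bounded* if its words have bounded length and involve only finitely many regular letters. Bounded series form the completed tensor algebra of [ER2]. A linear map between spaces of bounded series is *continuous* if it preserves bounded sets and respects coefficientwise convergence on them. The geometric series gives:

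> $(*)$ A continuous map has a continuous inverse if its reduction modulo $\hbar$ does.

For the quotient $H$ of this algebra defined below, we use the following completions.

- $H\hat\otimes H$ consists of the series bounded in both legs.
- $H\otimes_<H$ consists of the sums $\sum w\otimes y_w$ over a bounded set of words $w$, with arbitrary $y_w\in H$. Its flip is $H\otimes_>H$.
- $\bar H^{(n)}$ is the completion of $H^{\otimes n}$ with respect to $\hbar$ and the closed left ideals generated by the copies of $\mathfrak g_M$.
- $\bar H^{\rm r}$ is the analogous completion of $H$ for right ideals.

### 2.2. The double of [ER1]

Let $T=\sinh(\hbar\partial)/\hbar\partial$. Fix a continuous map $U:\Lambda\to R[[\hbar]]$ with
$$\sum (U\lambda_i\otimes r_i+r_i\otimes U\lambda_i)=\sum (Tr_i\otimes\lambda_i-r_i\otimes T\lambda_i).$$
Put $\mu_i=(T+U)\lambda_i$, so that $\mu_i\to0$, and
$$\psi^+(z)=\exp\Big(\hbar\sum h[r_i]\mu_i(z)\Big),\quad \psi^-(z)=\exp\Big(-\hbar\sum h[\lambda_i]r_i(z)\Big),\quad \sigma=\exp(\hbar K\partial).$$
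For $x=e,f$, the current $x(z)$ is defined by $x[\xi]=\oint\xi(z)x(z)$. We quote the following from [ER1, §§2–3 and Theorem 5], in the normalization of [ER2].

**(A) Relations.** The algebra $H$ is the quotient of the algebra of bounded series by relations of two kinds. First, for $x=e,f$ and every $p(z,w)\in k\hat\otimes k$ vanishing on the diagonal, there is a vertex relation
$$p\,\zeta_1\,x(z)x(w)=p\,\zeta_2\,x(w)x(z).$$
Here $\zeta_1,\zeta_2\in1+\hbar(R^{\otimes2}+R^{\otimes2}G)[[\hbar]]$ depend only on $x$.

Second, every other commutator of generators is given by a continuous formula that reduces modulo $\hbar$ to the bracket of $\mathfrak g$. (The generator $h[\lambda]$ reduces to $h\otimes(\lambda+U\lambda)$, which alters only finitely many letters.) We need the following formulas, where $r,r'\in R$ and $K$ is central:
$$[h[r],h[r']]=0,\qquad [D,h[r]]=h[\partial r],\qquad [h[r],e(z)]=2r(z)e(z),$$
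$$[h[r],f(z)]=-2r(z)f(z),\qquad [h[\lambda_i],f(z)]=-2\mu_i(z)f(z),$$
$$\hbar[e(z),f(w)]=\delta(z,w)\psi^+(z)-(\sigma_w^{-1}\delta(z,w))\psi^-(w),$$
$$[D,x[\xi]]=x[\partial\xi]+\tfrac\hbar2\sum c_{ij}\,h[r_i]\,x[r_j\xi]\qquad(x=e,f).$$
The matrix $(c_{ij})$ is antisymmetric and has finitely many nonzero entries.

**(B) Coproduct.** $H$ is a bialgebra with continuous coproduct $\Delta:H\to H\otimes_<H$, written $\Delta x=\sum x'\otimes x''$. The counit $\varepsilon$ kills the letters, $K$ and $h[r]$ are primitive, and
$$\Delta e(z)=e(z)\otimes\psi^+(z)+1\otimes e(z),\qquad \Delta f(z)=f(z)\otimes1+\psi^-(z)\otimes(\sigma_1^{-1}f)(z),$$
$$\Delta h[\lambda]=h[\lambda]\otimes1+1\otimes h[(\sigma_1\lambda)_\Lambda],\qquad \Delta D=D\otimes1+1\otimes D+\tfrac\hbar4\sum c_{ij}h[r_i]\otimes h[r_j].$$
Here $\sigma_1$ uses $K\otimes1$, and the subscript $\Lambda$ denotes projection along $R$.

**(C) Double.** Let $H_\pm$ be the subalgebras generated by
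$$\mathfrak g_+=\mathbb CD+h[R]+e[k],\qquad \mathfrak g_-=\mathbb CK+h[\Lambda]+f[k].$$
They have a pairing satisfying
$$\langle a,b_1b_2\rangle=\sum\langle a',b_1\rangle\langle a'',b_2\rangle,\qquad \langle a_1a_2,b\rangle=\sum\langle a_1,b''\rangle\langle a_2,b'\rangle .$$
Pairing with $1$ is $\varepsilon$. The nonzero values on generators are
$$\hbar\langle e[\xi],f[\eta]\rangle=\oint\xi\eta,\qquad \hbar\langle h[r],h[\lambda]\rangle=2\oint r\lambda,\qquad \hbar\langle D,K\rangle=1 .$$
If one argument involves only words of length at most $n$, then $\hbar^n\langle a,b\rangle$ lies in $\mathbb C[[\hbar]]$ and is continuous. The algebra $H$ is the double: multiplication $H_+\hat\otimes H_-\to H$ is bijective, and
$$\sum\langle a',b'\rangle\,b''a''=\sum a'b'\,\langle a'',b''\rangle .\tag{1}$$

Nothing is assumed about the size of $H_\pm$. The PBW property, implicit in [ER1], is proved in §3. We have corrected two constants misprinted in [ER2]: the $\hbar/2$ in $[D,x[\xi]]$ and the value of $\langle D,K\rangle$.

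### 2.3. The theorem

Let $B$, $N_+$, $N_-$ be the closed subalgebras generated by $\mathfrak g_R$, $e[k]$, $f[k]$, and put $B_\pm=B\cap N_\pm$. Since $\psi^-(z)$ has coefficients in $R$ as a function of $z$, the formulas in (B) show that
$$\Delta(B)\subset H\otimes_<B.\tag{2}$$
Put
$$\mathcal K=\exp(\hbar D\otimes K)\exp\Big(\tfrac\hbar2\sum h[r_i]\otimes h[\lambda_i]\Big)\in B\otimes_>H .$$
A *twist* is a tensor $J\equiv1 \bmod\hbar$ with $(\varepsilon\otimes1)J=(1\otimes\varepsilon)J=1$. Let $S$ be the antipode of $\Delta$, and $\mathrm m$ the multiplication.

**Theorem (Enriquez–Rubtsov).**

1. *The inclusion $B\subset H$ is a flat deformation of $U\mathfrak g_R\subset U\mathfrak g$.*
2. *The pairing of $N_+$ with $N_-$ has a canonical element $F\in\bar H^{(2)}$. It factors as $F=F_2F_1$, with twists $F_1\in H\otimes_<B$ and $F_2\in B\otimes_>H$.*
3. *For any such factorization, put*
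$$\Delta_R=F_1\Delta(\cdot)F_1^{-1},\qquad \Phi=F_1^{23}(1\otimes\Delta)(F_1)\big[F_1^{12}(\Delta\otimes1)(F_1)\big]^{-1},$$
$$\mathcal R_R=F_1^{21}\mathcal KF_2,\qquad u_R=\mathrm m(1\otimes S)(F_1),\qquad S_R=u_RS(\cdot)u_R^{-1}.$$
*Then $\Delta_R(H)\subset H\hat\otimes H$, $S_R(H)=H$, and $(H,\Delta_R,\varepsilon,\Phi,S_R,\mathcal R_R)$ is a quasitriangular quasi-Hopf algebra. Moreover, $B$ is a sub-quasi-Hopf algebra, and $\mathcal R_R\in B\otimes_>H$.*

In [ER2] the one-sided products are also written $\hat\otimes$. They must be read as above, since already $\sum h[r_i]\otimes h[\lambda_i]$ is bounded in only one leg. Similarly, the series $S(e(z))=-e(z)\psi^+(z)^{-1}$ and $u_R$ are summed in $\bar H^{\rm r}$.

## 3. Ordered monomials

**Lemma 1.** *For $x,y\in\mathfrak g$, we have in $H$*
$$xy-yx=[x,y]_{\mathfrak g}+\hbar\,\theta(x,y),\tag{3}$$
*with $\theta$ continuous. If $x,y\in\mathfrak g_R$, then $\theta(x,y)$ involves only regular letters.*

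*Proof.* This is visible in (A), except for two $e$'s or two $f$'s. If $p$ vanishes on the diagonal, then $p\delta=0$, so
$$p\,G(z,w)=-p\,G(w,z).$$
The left side has poles of bounded order in $w$, and the right side in $z$. Hence $pG$ lies in $k\hat\otimes k$ and depends continuously on $p$. If $p\in R\otimes R$, the left side is $R$-valued in $z$ and the right side in $w$, so $pG\in R\otimes R$. Now integrate the vertex relation with $p=\frac12(\xi\otimes\eta-\eta\otimes\xi)$. Its leading term is $[x[\xi],x[\eta]]$. ∎

Given a total order on the letters, call the ordered words *monomials*.

**Lemma 2 (PBW).** *For any order, each element of $H$ is uniquely a bounded series of monomials, and the expansion is continuous. The same holds for $H_\pm$, $N_\pm$ and $B$, each with its own letters.*

*Proof.* Words of a given length are sorted by finitely many permutations. So (3) rewrites a bounded series, continuously, as a series of monomials plus shorter words plus a multiple of $\hbar$. Iteration gives an expansion, and stays within each listed subalgebra.

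Generators are primitive modulo $\hbar$. Hence, for letters $x_i\in\mathfrak g_+$ and $y_j\in\mathfrak g_-$, the rules in (C) give
$$\hbar^{\max(l,n)}\langle x_1\cdots x_l,\,y_1\cdots y_n\rangle\equiv\delta_{ln}\sum_{\pi\in\mathfrak S_n}\prod_i\hbar\langle x_i,y_{\pi i}\rangle \pmod\hbar .\tag{4}$$
Take a nonzero series of monomials in $\mathfrak g_+$, and a longest monomial in its lowest $\hbar$-coefficient. By (4), the series pairs nontrivially with the word made of the dual letters. So it is nonzero in $H_+$. The same argument applies to $H_-$.

By (C), uniqueness follows in $H$ for an order that puts $\mathfrak g_+$ first. Rewriting from any other order to this one is invertible modulo $\hbar$ by the classical PBW theorem, hence invertible by $(*)$. ∎

This proves part 1 of the theorem. In [ER2], $U_\hbar\mathfrak g_R$ is presented by the relations (A) among regular generators, with $p\in R\otimes R$. These relations suffice to order regular words, so that algebra is $B$.

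The *standard order* is: $D$, the $h[r_i]$, the other regular letters, $K$, and then the remaining letters by increasing $i$. For large $M$, let $V_M\subset H$ consist of the series of standard monomials ending in a letter of $\mathfrak g_M$. It lies in the closed left ideal $I_M$ generated by $\mathfrak g_M$.

**Lemma 3.** *Given $M$ and $n$, we have $I_{M'}\subset V_M+\hbar^nH$ for large $M'$.*

*Proof.* By induction on $n$, choose $M''\ge M$ with $I_{M''}\subset V_M+\hbar^{n-1}H$. By continuity, choose $M'\ge M''$ with $\theta(\mathfrak g_{M'},\mathfrak g_{M'})\subset V_{M''}+\hbar^nH$.

Multiply a monomial on the right by a letter of $\mathfrak g_{M'}$, and reorder by (3), leaving the $\theta$-terms alone. Since $\mathfrak g_{M'}$ is a Lie subalgebra spanned by a final segment of the letters, only its letters are moved. The ordered terms lie in $V_{M'}$. Each $\theta$-term ends in $\mathfrak g_{M'}$ or in $\theta(\mathfrak g_{M'},\mathfrak g_{M'})$, so it lies in $\hbar I_{M''}+\hbar^nH$. Thus the product lies in the closed subspace $V_M+\hbar^nH$. ∎

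Consequently, $\bar H^{(n)}$ consists of the series in tensors of standard monomials in which, for each $M$, only finitely many terms have no letter in $\mathfrak g_M$. It is an algebra, because $xa\to0$ for fixed $a\in H$ as $x\to0$ in $\mathfrak g$. By (B) we also have $\Delta x\to0$, so $\Delta$ extends to these completions in each leg. The mirror argument shows that $\bar H^{\rm r}$ is an algebra containing $H$.

The products $\hat\otimes,\otimes_<,\otimes_>$ embed in $\bar H^{(2)}$. Comparing coefficients gives
$$(H\otimes_<H)\cap(H\otimes_>H)=H\hat\otimes H.\tag{5}$$
Call an element of $\bar H^{(n)}$ *regular in leg $i$* if only regular letters occur in that leg. Such elements form a closed subalgebra, which therefore contains the inverses of its elements congruent to $1$ modulo $\hbar$. An element regular in every leg lies in $B^{\hat\otimes n}$.

## 4. The factorization

### 4.1. The pairing

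Let $H^0_+$ be generated by $D$ and $h[R]$, and $H^0_-$ by $K$ and $h[\Lambda]$. Grade $H_\pm$ by the number of $e$'s or $f$'s. Different degrees are orthogonal. Also, $\Delta N_+$ has first leg in $N_+$, and $\Delta N_-$ has second leg in $N_-$. So (C) gives
$$\langle sa,tb\rangle=\langle s,t\rangle\langle a,b\rangle\qquad(s\in H^0_+,\ t\in H^0_-,\ a\in N_+,\ b\in N_-).\tag{6}$$

**Lemma 4.** *In each degree, the following hold.*

1. *For $b$ in a bounded subset of $N_-$, we have $\langle N_+e[k_M],b\rangle=0$ for large $M$.*
2. *For $a$ in a bounded subset of $N_+$, we have $\langle a,f[k_M]N_-\rangle=0$ for large $M$.*
3. *$\langle B_+,N_-f[R]\rangle=0$.*

*Proof.* By (A), $\psi^+(z)e(w)=q(z,w)e(w)\psi^+(z)$, where $q(z,w)=\exp(2\hbar\sum\mu_i(z)r_i(w))$. Apply the iterated coproduct to a product of $e$'s, move each $\psi^+$ to the left, and use (6). The result is
$$\hbar^n\big\langle e[\xi_1]\cdots e[\xi_n],\,f[\eta_1]\cdots f[\eta_n]\big\rangle=\sum_{\pi\in\mathfrak S_n}\oint\!\cdots\!\oint\prod_i(\xi_i\eta_{\pi i})(z_i)\prod_{i<j,\ \pi i>\pi j}q(z_j,z_i)^{-1}.$$
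The series $q^{-1}$ has poles of bounded order in its first argument and is $R$-valued in its second. The variables $z_n$ and $z_{\pi^{-1}(1)}$ occur only as first arguments. Their residues therefore vanish when $\xi_n$, respectively $\eta_1$, vanishes to high order. This proves 1 and 2. The variable $z_{\pi^{-1}(n)}$ occurs only as a second argument, and $\oint R=0$. This proves 3. ∎

Let $b$ be a product of elements of $\mathfrak g_-$. By (6) and Lemma 4(1), the functional $\langle\cdot,b\rangle$ extends to the closure $\bar H_+$ of $H_+$ in $\bar H^{(1)}$. For $Y\in\bar H^{(n)}$ with first leg in $\bar H_+$, put
$$Y(b)=(\langle\cdot,b\rangle\otimes\mathrm{id})\,Y\in\bar H^{(n-1)}[\hbar^{-1}].$$
These values determine $Y$. Indeed, each monomial in the $e$'s has a finite coefficient in $H^0_+$, so (6) and the leading-term argument of Lemma 2 apply. Moreover,
$$(YZ)(b)=\sum Y(b'')\,Z(b').\tag{7}$$

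For finite tensors, (7) is a rule in (C). To pass to limits, note that each $b'$ is a product of some factors of $b$ and of factors $\hbar K$ and $\hbar h[\lambda_i]$. Moving the latter to the left only multiplies arguments of $f$ by functions $2\hbar\mu_i$, so these arguments remain bounded. By (6) and Lemma 4(1), the functionals $\langle\cdot,b'\rangle$, which tend to zero pointwise, vanish on a common $V_M\cap H_+$. Hence both sides of (7) are separately continuous in $Y$ and $Z$.

The *canonical element* is the element $F$, with first leg in the closure of $N_+$, such that $F(b)=b$ on $N_-$. We have just shown that it is unique if it exists.

### 4.2. Construction of the two factors

Use the reverse of the standard order on $N_-$, so that regular letters stand on the right. Let $m$ run over the resulting monomials.

**A dual basis.** Let $m^\vee\in N_+$ be the standard monomial obtained from $m$ by the substitutions $f[r_i]\mapsto e[\lambda_i]$ and $f[\lambda_i]\mapsto e[r_i]$. Let $m!$ be the product of the factorials of the multiplicities of the letters in $m$. On the degree $n$ part of $N_+$, define
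$$\Gamma(a)=\sum_{\deg m=n}\hbar^n\langle a,m\rangle\,m^\vee/m! .$$
This map is continuous by Lemma 4(2), preserves $B_+$ by Lemma 4(3), and is the identity modulo $\hbar$ by (4). Its inverse $\sum_j(1-\Gamma)^j$ has the same properties. Put
$$m^*=\hbar^n\,\Gamma^{-1}(m^\vee)/m! .$$
Then $\langle m^*,b\rangle$ is the coefficient of $m$ in $b$. Moreover, $m^*\in B_+$ if $m$ has no regular letter.

**The first factor.** Let $\Pi':N_-\to B_-$ delete every monomial containing a nonregular letter. This map is right $B_-$-linear, because regular letters stand on the right. Extend it to $H_-$ by $\Pi'(tb)=\varepsilon(t)\Pi'(b)$ for $t\in H_-^0$. Put
$$F_1=\sum_{m\in B_-}m^*\otimes m\ \in\ N_+\otimes_<B_- .$$
Then $F_1(b)=\Pi'(b)$ on $H_-$, by (6).

**The second factor.** Define $Q:N_-\to N_-$ by
$$\sum Q(b'')\,\Pi'(b')=b.\tag{8}$$
The terms with $\deg b'=0$ add up to $Q(b)$, and the other terms involve $Q$ in lower degrees. So (8) defines $Q$ recursively. The map $Q$ is continuous, because $\Pi'$ kills all but finitely many monomials of a bounded set.

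We claim that $Q(bf[r])=0$ for $b\in N_-$ and $r\in R$. By (B),
$$\Delta f[r]=f[r]\otimes1+\sum t_j\otimes f[\rho_j],\qquad t_j\in H^0_-,\ \rho_j\in R.$$
So (8) and the linearity of $\Pi'$ give
$$bf[r]=\sum Q(b'')\Pi'(b')\,f[r]+\sum Q(b''f[\rho_j])\,\Pi'(b't_j).$$
The first sum is $bf[r]$. In the second sum, the terms with $\deg b'>0$ vanish by induction on $\deg b$, and the others add up to $Q(bf[r])$. This proves the claim.

Thus $Q$ kills every monomial containing a regular letter. Consequently,
$$F_2=\sum_{m\text{ with no regular letter}}m^*\otimes Q(m)\ \in\ B_+\otimes_>N_-$$
satisfies $F_2(b)=Q(b)$ on $N_-$. By (7) and (8), $(F_2F_1)(b)=b$. So $F=F_2F_1$ is the canonical element. Both factors are twists, and part 2 of the theorem is proved.

## 5. The $R$-matrix of the double

**Lemma 5.** *The element $\mathcal R=\mathcal KF$ satisfies*
$$(\Delta\otimes1)\mathcal R=\mathcal R^{13}\mathcal R^{23},\qquad(1\otimes\Delta)\mathcal R=\mathcal R^{13}\mathcal R^{12},\qquad\mathcal R\Delta(x)=\Delta^{\rm op}(x)\mathcal R .$$

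*Proof.* We first show that $\mathcal K(t)=t$ for words $t\in H^0_-$. The formulas for $\Delta h[\lambda]$ and $[D,h[r]]$ give $(1\otimes\Delta)\mathcal K=\mathcal K^{13}\mathcal K^{12}$. Hence
$$\kappa(s)=(\mathrm{id}\otimes\langle s,\cdot\rangle)\mathcal K$$
is multiplicative on words $s\in H^0_+$. It fixes the primitive elements $h[r]$. It also fixes $D$, since $\kappa(D)=D+\frac\hbar8\sum c_{ij}h[r_i]h[r_j]$ and $(c_{ij})$ is antisymmetric. So
$$\langle s,\mathcal K(t)\rangle=\langle\kappa(s),t\rangle=\langle s,t\rangle,$$
and $\mathcal K(t)=t$ by (4). Now (6) gives $\mathcal R(b)=b$ for every product $b$ of elements of $\mathfrak g_-$.

Pair the first two legs of the first identity with $b_1$ and $b_2$: both sides give $b_1b_2$. Pair the first leg of the second identity with $b$: by (7), both sides give $\Delta b$. For $x\in H_+$, pairing the first leg of the third identity with $b$ gives exactly (1).

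The first identity, together with the third for $H_+$, implies
$$\mathcal R^{12}\mathcal R^{13}\mathcal R^{23}=\mathcal R^{23}\mathcal R^{13}\mathcal R^{12}.\tag{9}$$
Pairing the first leg of (9) with $b$ gives $\Delta^{\rm op}(b)\mathcal R=\mathcal R\Delta(b)$. Since $H_+$ and $H_-$ generate $H$, the lemma follows. ∎

## 6. The quasi-Hopf structure

Take any factorization as in part 2 of the theorem, and put $L=\mathcal KF_2$. Then
$$\mathcal R=LF_1,\qquad L\in B\otimes_>H,\qquad F_1\in H\otimes_<B .$$
Twisting a quasitriangular bialgebra gives a quasitriangular quasi-bialgebra [D]. This is a formal computation, valid in the algebras $\bar H^{(n)}$. The twist by $F_1$ has coproduct $\Delta_R$, associator $\Phi$, and $R$-matrix
$$F_1^{21}\mathcal RF_1^{-1}=F_1^{21}L=\mathcal R_R\in B\otimes_>H .$$

### 6.1. The coproduct

By Lemma 5,
$$\Delta_R(x)=F_1\Delta(x)F_1^{-1}=L^{-1}\Delta^{\rm op}(x)L .$$
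The first expression is bounded in leg 1 and the second in leg 2, uniformly for $x$ in a bounded set. By (5), $\Delta_R$ is a continuous map $H\to H\hat\otimes H$. For $x\in B$, (2) shows that the first expression is regular in leg 2 and the second in leg 1. Hence $\Delta_R(B)\subset B\hat\otimes B$.

### 6.2. The associator

By its definition and (2), $\Phi$ is regular in leg 3. Substituting $F_1=L^{-1}\mathcal R$, and using Lemma 5 and (9), gives
$$\Phi=(L^{23})^{-1}\,(1\otimes\Delta^{\rm op})(L^{-1})\,(\Delta^{\rm op}\otimes1)(L)\,L^{12}.$$
So $\Phi$ is regular in leg 1.

For the middle leg, use the hexagon axiom
$$(\Delta_R\otimes1)\mathcal R_R=\Phi^{312}\,\mathcal R_R^{13}\,(\Phi^{132})^{-1}\,\mathcal R_R^{23}\,\Phi .$$
Here $\Phi=\sum X\otimes Y\otimes Z$ and $\Phi^{312}=\sum Y\otimes Z\otimes X$. The left side and the last four factors on the right are regular in leg 1. Therefore so is $\Phi^{312}$, which means that $\Phi$ is regular in leg 2. Thus $\Phi\in B^{\hat\otimes3}$.

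### 6.3. The antipode

Write $\Delta_R(x)=\sum x_1\otimes x_2$. Consider the operator that sends a continuous map $\phi:H\to H$ to the map $x\mapsto\sum x_1\phi(x_2)$. Modulo $\hbar$, it is inverted by convolution with the antipode of $U\mathfrak g$. So it is invertible, by the geometric series. The same holds for maps $B\to B$, $B\to H$ and $H\hat\otimes H\to H$.

Hence there is a unique continuous map $S_0:H\to H$ with
$$\sum x_1S_0(x_2)=\varepsilon(x),\tag{10}$$
and it preserves $B$. By $(*)$, it is bijective on $H$ and on $B$. It is anti-multiplicative, because $S_0(xy)$ and $S_0(y)S_0(x)$ both solve $\sum x_1y_1\phi(x_2\otimes y_2)=\varepsilon(xy)$.

The operator $E(c)=\sum XS_0(Y)\,c\,Z$ is the identity modulo $\hbar$ and preserves $B$. Put $\alpha=E^{-1}(1)\in B$ and $\beta=1$. Two of Drinfeld's four antipode axioms are now (10) and $E(\alpha)=1$.

For the third axiom, put $\phi(x)=\sum S_0(x_1)\alpha x_2$. Apply $a\otimes b\otimes c\mapsto aS_0(b)\alpha c$ to
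$$(1\otimes\Delta_R)\Delta_R(x)\,\Phi=\Phi\,(\Delta_R\otimes1)\Delta_R(x).$$
This gives $\sum x_1E(\phi(x_2))=x$. By uniqueness, $E(\phi(x))=\varepsilon(x)$, so $\phi(x)=\varepsilon(x)\alpha$.

For the fourth axiom, apply $\nu(a\otimes b\otimes c\otimes d)=aS_0(b)\alpha cS_0(d)$ to the pentagon identity, written as
$$(1\otimes\Phi^{-1})\,\Phi^{1,2,34}\,\Phi^{12,3,4}=\Phi^{1,23,4}\,(\Phi\otimes1).$$
By (10) and the third axiom, the three factors containing a coproduct drop out. What remains is $\nu(1\otimes\Phi^{-1})=E(\alpha)=1$, which is the fourth axiom.

It remains to identify $S_0$ with $S_R$. The algebra $H\otimes_<H$ acts on $\bar H^{\rm r}$ by
$$(x\otimes y)\cdot c=x\,c\,S_0(y).$$
The sums converge because the first legs tend to zero. Put $v=F_1^{-1}\cdot1$, which is $1$ modulo $\hbar$. By (10), $\Delta(x)\cdot v=\varepsilon(x)v$. So the anti-homomorphism $vS_0(\cdot)v^{-1}$ solves the equation $\sum x'S(x'')=\varepsilon(x)$. This equation determines the antipode on generators, so $S=vS_0(\cdot)v^{-1}$. Finally,
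$$u_R=(F_1\cdot v)\,v^{-1}=v^{-1},$$
and hence $S_R=S_0$. The theorem is proved. ∎

### 6.4. Agreement with the formulas of [ER2]

Our $F_1$ from §4.2 is the element written $(1\otimes\Pi')F$ in [ER2]. If $F=\tilde F_2\tilde F_1$ is another factorization, then $a=\tilde F_1F_1^{-1}=\tilde F_2^{-1}F_2$ is regular in both legs. So the factorizations are exactly the products $(F_2a^{-1})(aF_1)$ with $a$ a twist in $B\hat\otimes B$.

Let $\Pi:\bar H^{(1)}\to B$ be a continuous left $B$-linear projection, such as deletion of the nonregular standard monomials. Then $(\Pi\otimes1)F=F_2\,(\Pi\otimes1)F_1$. Thus the element $F_{\Pi,\Pi'}$ of [ER2] is $((\Pi\otimes1)F_1)^{-1}\in B\hat\otimes B$, and the $R$-matrix attached to $a$ is their
$$\mathcal R_R=\big[a^{21}(\Pi'\otimes1)(F^{21})\big]\,\mathcal K\,\big[(\Pi\otimes1)(F)\,F_{\Pi,\Pi'}\,a^{-1}\big].$$
When $a\equiv1\bmod\hbar^2$, the coefficient of $\hbar$ in $\mathcal R_R$ is
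$$D\otimes K+\sum_i\Big(\tfrac12h[r_i]\otimes h[\lambda_i]+e[r_i]\otimes f[\lambda_i]+f[r_i]\otimes e[\lambda_i]\Big).$$
This is the canonical element of $\mathfrak g_R$ and a Lagrangian complement. Hence $(H,B)$ quantizes the Manin pair $(\mathfrak g,\mathfrak g_R)$.
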